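# The holomorphic family of Dirac-Coulomb Hamiltonians via the Fredholm alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dereziński and Ruba on the holomorphic family of homogeneous Dirac-Coulomb Hamiltonians on the half-line. We recover the family, its spectrum, its point spectrum and its resolvent kernel for all admissible complex parameters. A Laplace transformation reduces the description of the cokernel to one scalar first order equation. A constant change of basis reduces invertibility to the Fredholm alternative. No estimate of the resolvent kernel is needed, and special functions serve only to write that kernel down.

## 1 Introduction

This paper concerns closed realizations in $L^2(\mathbb R_+,\mathbb C^2)$ of the Dirac-Coulomb expression

$$
D=D_{\omega,\lambda}=\begin{bmatrix}-\frac{\lambda+\omega}{x}&-\partial_x\\ \partial_x&-\frac{\lambda-\omega}{x}\end{bmatrix},\qquad \omega,\lambda\in\mathbb C .
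$$

Every nonzero solution $x^\mu v$ of $Df=0$ with $\operatorname{Re}\mu>-\frac12$ determines a scale invariant boundary condition at the origin. Dereziński and Ruba proved that the resulting operators $D_p$ form a single holomorphic family over a complex surface $\mathcal M_{-1/2}$ [DR, Theorem 20]. The spectrum of $D_p$ is $\mathbb R$, except on two sets $\mathcal E^\pm$, where a half-plane of eigenvalues appears. The resolvent has an explicit kernel built from Whittaker functions. We reprove this result as Theorem 4. We also reprove its companion on minimal and maximal realizations [DR, Theorem 13] as Theorem 2.

The proof in [DR], the only one we know, starts from the kernel. It bounds the kernel in four regions of $\mathbb R_+^2$, locally uniformly in $p$, using the asymptotics of Whittaker functions at $0$ and $\infty$. Three regions are then treated by Hilbert-Schmidt estimates, and the fourth by repeated integration by parts and Schur's test. Eigenvalues require a separate case analysis of asymptotics.

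We replace all of this with two observations.

1. A function annihilating the range of $D_p-k$ has an elementary weighted Laplace transform, given by (5.3). Both the sets $\mathcal E^\pm$ and the absence of real eigenvalues can be read off from this formula.
2. Take the basis of $\mathbb C^2$ formed by $v$ and the direction in which free solutions decay at infinity. In this basis the equation $(D_p-k)f=g$ reduces to a scalar equation $(1+T)u=\tilde g$, with $T$ compact and holomorphic in $p$.

By the first observation, $D_p-k$ has dense range outside the exceptional cases. By the second, for nonreal $k$ it then has a bounded inverse, holomorphic in $p$. The argument does not distinguish the loci $\operatorname{Re}\mu=\frac12$, $\mu=0$ or $\omega=\lambda=0$. It also yields one boundary condition, (5.4), valid for the whole family.

Several ingredients have a history. Kato [Ka] introduced holomorphic families into the study of Dirac-Coulomb operators. Inverting $\partial_x+\mu/x$ by a Hardy-type operator, as in Lemma 3, is standard; see Brüning and Seeley [BS], and [BDG, DG] for complex parameters. Cassano and Pizzichillo [CP] characterized the distinguished self-adjoint extension by a Sobolev condition on one linear combination of the components, and (5.4) is a version of their condition for complex parameters. Esteban and Loss [EL] constructed self-adjoint Dirac operators by eliminating one component; see also [Ge]. They use positivity of the Schur complement where we use compactness.

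On the algebraic side, constant changes of basis are familiar from the supersymmetric solution of the Coulomb problem [Su], [CKS, §11.2]. Laplace's method for Coulomb bound states goes back to Schrödinger [Sch] and has been applied to Dirac equations, e.g. in [EI]. The form (3.3) of the solutions is also classical, cf. [Go]. What we add is the combination of these devices into a proof for all complex parameters.

The paper is organized as follows. Section 2 introduces the parameters and Section 3 the kernel. Section 4 concerns minimal and maximal realizations and an auxiliary scalar operator. Section 5 contains the main argument. Appendix A lists the classical facts about confluent functions that we quote. Section 3 and the appendix are used only for the kernel formula. No result of [DR] is assumed.

### 1.1 Notation and standard facts

We put $\mathbb R_+=\,]0,\infty[$, $\mathbb C_\pm=\{\pm\operatorname{Im}k>0\}$ and $\mathbb N=\{0,1,\dots\}$. Powers are principal. We abbreviate $\mathcal H=L^2(\mathbb R_+,\mathbb C^2)$, while $L^2$ and $H^1_0$ are spaces of scalar functions on $\mathbb R_+$. Multiplication by $x$ is denoted by $X$. The letter $\chi$ stands for a function in $C_c^\infty([0,\infty[)$ equal to $1$ near $0$.

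Transposes $S^{\mathrm T}$ and annihilators $\mathcal V^{\mathrm{perp}}$ refer to the bilinear form $\langle f|g\rangle=\int_0^\infty f^{\mathrm T}g\,dx$. A family of closed operators $T_p$ is *holomorphic* if locally there is a holomorphic family of bounded injective operators $S_p$ with $\operatorname{Ran}S_p=\operatorname{Dom}T_p$ such that $T_pS_p$ is bounded and holomorphic.

We use Hardy's inequality $\|w/x\|\le2\|w'\|$ for $w\in H_0^1$. We also use the Fredholm alternative in the following form: if $T$ is compact and $1+T$ has dense range, then $1+T$ has a bounded inverse.

## 2 The parameter manifold

Write

$$
D=J\partial_x-\frac Bx,\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad B=\begin{bmatrix}\lambda+\omega&0\\0&\lambda-\omega\end{bmatrix}.
$$

Then $J^2=-1$, $J^{\mathrm T}=-J$ and $JB+BJ=2\lambda J$. Since $J^{-1}B$ and $J^{-1}$ are traceless, the determinant $\det[f,g]$ of two solutions of $(D-k)f=0$ is constant.

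For $v=(a,b)^{\mathrm T}\neq0$ we have $D(x^\mu v)=0$ if and only if $Bv=\mu Jv$. The parameter spaces are

$$
\mathcal M=\{p=(\omega,\lambda,\mu,[a:b])\in\mathbb C^3\times\mathbb{CP}^1\mid Bv=\mu Jv\},\qquad
\mathcal M_{-1/2}=\{p\in\mathcal M\mid \operatorname{Re}\mu>-\tfrac12\}.
$$

The set $\mathcal M$ is a connected complex surface, with charts $(\omega+\lambda,a/b)$ and $(\omega-\lambda,b/a)$. On it $\mu^2=\omega^2-\lambda^2$.

We introduce

$$
v_\pm=a\pm ib,\qquad \nu_\pm=\mu\mp i\lambda,\qquad e_\pm=\begin{bmatrix}\mp i\\1\end{bmatrix}.
$$

Direct calculation gives

$$
Je_\pm=\mp ie_\pm,\qquad Be_\pm=\lambda e_\pm-\omega e_\mp,\qquad 2iv=v_+e_--v_-e_+, \tag{2.1}
$$

$$
\nu_++\nu_-=2\mu,\qquad \nu_+\nu_-=\omega^2,\qquad \nu_\pm v_\mp=\pm i\omega v_\pm . \tag{2.2}
$$

The last pair of identities is $Bv=\mu Jv$ written in the basis $e_\pm$.

The *exceptional sets* are

$$
\mathcal E^\pm=\{p\in\mathcal M\mid v_\pm=0\ \text{ or }\ \nu_\pm\in\{-1,-2,\dots\}\}.
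$$

By (2.2), $v_\pm=0$ implies $\nu_\pm=0$. Thus $\nu_\pm\in-\mathbb N$ on $\mathcal E^\pm$. At a common point of $\mathcal E^+$ and $\mathcal E^-$ with $\operatorname{Re}(\nu_++\nu_-)>-1$ we would have $\nu_+=\nu_-=0$. This forces $v_+=v_-=0$, which is impossible. Hence

$$
\mathcal E^+\cap\mathcal E^-\cap\mathcal M_{-1/2}=\emptyset. \tag{2.3}
$$

Complex conjugation $p\mapsto\bar p$ interchanges $\mathcal E^+$ and $\mathcal E^-$.

## 3 Eigensolutions and the Green's kernel

We recall the kernel that appears in the main theorem. Let $k\in\mathbb C_+$, $p\notin\mathcal E^+$ and $t=-2ikx$, so that $\operatorname{Re}t>0$. With the Whittaker functions (A.1), put $\mathcal I_\pm=\mathcal I_{i\lambda,\mu\pm\frac12}(t)$ and $\mathcal K_\pm=\mathcal K_{i\lambda,\mu\pm\frac12}(t)$. For $\mu\omega\ne0$ define

$$
\xi_p^+(k,x)=\frac{\Gamma(1+\mu-i\lambda)}{2\mu(\omega-\lambda-i\mu)}\left(-i\omega\,\mathcal I_+\begin{bmatrix}\omega-\lambda\\ \mu\end{bmatrix}+\mathcal I_-\begin{bmatrix}\omega-\lambda\\-\mu\end{bmatrix}\right), \tag{3.1}
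$$

$$
\zeta_p^+(k,x)=\frac{1}{\mu(\omega-\lambda+i\mu)}\left(\omega\,\mathcal K_+\begin{bmatrix}\omega-\lambda\\ \mu\end{bmatrix}+(\lambda-i\mu)\,\mathcal K_-\begin{bmatrix}\omega-\lambda\\-\mu\end{bmatrix}\right). \tag{3.2}
$$

**Lemma 1.** *The functions $\xi=\xi_p^+$ and $\zeta=\zeta_p^+$ extend holomorphically to $p\in\mathcal M\setminus\mathcal E^+$. They solve $(D-k)f=0$, and $\det[\xi,\zeta]=1$. The function $x^{-\mu}\xi$ is entire in $x$, with value at $0$ in $\mathbb Cv$. The functions $\zeta$ and $\partial_x\zeta$ decay exponentially as $x\to\infty$.*

*Proof.* Put $E=t^\mu e^{-t/2}$, $M_j=\mathbf M(\nu_++j,2\mu+1,t)$ and $U_j=U(\nu_++j,2\mu+1,t)$. By (A.2),

$$
\begin{aligned}
\mathcal I_+&=E(M_1-M_0),&\qquad \mathcal I_-&=E(\nu_+M_1+\nu_-M_0),\\
\mathcal K_+&=E(U_0+\nu_-U_1),&\qquad \mathcal K_-&=E(U_0-\nu_+U_1).
\end{aligned}
$$

For $\mu\omega\neq0$ we may take $v=(\omega-\lambda,-\mu)^{\mathrm T}$. By (2.1) and (2.2), the other vector $\tilde v=(\omega-\lambda,\mu)^{\mathrm T}$ satisfies $2\omega\tilde v=\nu_-v_+e_-+\nu_+v_-e_+$. Substitution in (3.1) and (3.2) gives

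$$
\xi=\frac{\Gamma(1+\nu_+)}{2i}\,E\Big(M_1e_--\frac{v_-}{v_+}M_0e_+\Big),\qquad
\zeta=E\,(U_0e_+-i\omega U_1e_-). \tag{3.3}
$$

These expressions are holomorphic on $\mathcal M\setminus\mathcal E^+$. The claim at $x=0$ follows from (2.1), because $M_0=M_1$ there.

For $f=E(g_+e_++g_-e_-)$ the equation $(D-k)f=0$ reads

$$
(t\partial_t+\nu_+)g_+=-i\omega g_-,\qquad (t\partial_t-t+\nu_-)g_-=i\omega g_+ .
$$

Both functions (3.3) satisfy it, by (A.3) and (2.2). Their determinant is the constant

$$
\Gamma(1+\nu_+)\,E^2\Big(M_1U_0-i\omega\frac{v_-}{v_+}M_0U_1\Big),
$$

which tends to $1$ as $x\to\infty$ by (A.4). Finally, (A.4) gives the decay of $\zeta$, and the differential equation gives that of $\partial_x\zeta$. ∎

For $k\in\mathbb C_-$ and $p\notin\mathcal E^-$ set $\xi_p^-(k,x)=\overline{\xi^+_{\bar p}(\bar k,x)}$ and $\zeta_p^-(k,x)=\overline{\zeta^+_{\bar p}(\bar k,x)}$. For $k\in\mathbb C_\pm$ and $p\notin\mathcal E^\pm$, the *two-sided Green's kernel* is

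$$
G_p^{\bowtie}(k;x,y)=\begin{cases}-\xi_p^\pm(k,x)\,\zeta_p^\pm(k,y)^{\mathrm T},&x<y,\\[2pt] -\zeta_p^\pm(k,x)\,\xi_p^\pm(k,y)^{\mathrm T},&x>y.\end{cases} \tag{3.4}
$$

## 4 Minimal and maximal realizations

Let $D^{\max}$ be $D$, acting on distributions, restricted to $\{f\in\mathcal H\mid Df\in\mathcal H\}$. Let $D^{\min}$ be the closure of its restriction to $C_c^\infty(\mathbb R_+,\mathbb C^2)$. By definition $(D^{\min})^{\mathrm T}=D^{\max}$. By Hardy's inequality, $H_0^1(\mathbb R_+,\mathbb C^2)\subset\operatorname{Dom}D^{\min}$.

**Theorem 2** (Dereziński-Ruba)**.** *Let $\mu^2=\omega^2-\lambda^2$.*

1. *If $|\operatorname{Re}\mu|\ge\frac12$, then $D^{\min}=D^{\max}$.*
2. *If $|\operatorname{Re}\mu|<\frac12$, then $\operatorname{Dom}D^{\max}$ is the direct sum of $\operatorname{Dom}D^{\min}$ and the two-dimensional space $\{\chi\theta\mid D\theta=0\}$.*

We deduce this from the main theorem at the end of Section 5. For the main theorem itself we only need to understand a scalar operator.

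**Lemma 3.** *Let $\operatorname{Re}\mu>-\frac12$ and $k\in\mathbb C_+$. Then*

$$
L=\partial_x+\frac\mu x-ik:\ H_0^1\to L^2
$$

*has a bounded inverse $R$, holomorphic in $\mu$. The operator $K=R^{\mathrm T}X^{-1}R$ on $L^2$ is compact and holomorphic in $\mu$.*

*Proof.* By Hardy's inequality, $L$ is bounded and $x^{-\mu}e^{ikx}\notin H^1_0$. Thus $L$ is injective. For $g\in L^2$ put

$$
w(x)=\int_0^x(y/x)^\mu e^{ik(x-y)}g(y)\,dy .
$$

Then $|w(x)|/x\le\int_0^1r^{\operatorname{Re}\mu}|g(rx)|\,dr$. Minkowski's inequality gives $\|w/x\|\le\|g\|/(\operatorname{Re}\mu+\frac12)$, and the Cauchy-Schwarz inequality gives $w(x)=O(x^{1/2})$. Hence $w(0)=0$ and

$$
w'-ikw=g-\mu w/x\in L^2 .
$$

So $w$ is the convolution of an $L^2$ function with $e^{ikx}\mathbf 1_{x>0}\in L^1$. It follows that $w\in H_0^1$ and $Lw=g$. Thus $L$ is bijective. Since it is affine in $\mu$, its inverse is holomorphic, and so is $K$.

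The maps $\mathbf 1_{[1/n,n]}X^{-1/2}:H_0^1\to L^2$ are compact by Rellich's theorem. They converge in norm to $X^{-1/2}$, because the error on $w$ is at most $n^{-1/2}(\|w/x\|+\|w\|)$. Therefore $K=(X^{-1/2}R)^{\mathrm T}(X^{-1/2}R)$ is compact. ∎

As an operator in $L^2$, $L$ has the core $C_c^\infty(\mathbb R_+)$. Hence $L^{\mathrm T}$ is $-\partial_x+\frac\mu x-ik$ on its maximal domain, and its inverse is $R^{\mathrm T}$.

## 5 Homogeneous realizations

### 5.1 Definition and the main theorem

From now on $p\in\mathcal M_{-1/2}$. Then $\chi x^\mu v\in\operatorname{Dom}D^{\max}$, and $D_p$ is defined as the restriction of $D^{\max}$ to

$$
\operatorname{Dom}D_p=\operatorname{Dom}D^{\min}+\mathbb C\,\chi x^\mu v .
$$

Two choices of $\chi$ differ by an element of $C_c^\infty(\mathbb R_+)$, so $D_p$ does not depend on $\chi$. It is closed, being a finite-dimensional extension of a closed operator.

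**Theorem 4** (Dereziński-Ruba)**.** *Let $p\in\mathcal M_{-1/2}$.*

1. *$D_p$ is independent of $\chi$, closed, self-transposed and homogeneous of degree $-1$.*
2. *If $p\notin\mathcal E^+\cup\mathcal E^-$, then $\sigma(D_p)=\mathbb R$ and $\sigma_{\mathrm p}(D_p)=\emptyset$. If $p\in\mathcal E^\pm$, then $\sigma(D_p)=\mathbb C_\pm\cup\mathbb R$ and $\sigma_{\mathrm p}(D_p)=\mathbb C_\pm$.*
3. *If $k\in\mathbb C_\pm$ and $p\notin\mathcal E^\pm$, then the kernel (3.4) defines a bounded operator, equal to $(D_p-k)^{-1}$.*
4. *For $k\in\mathbb C_\pm$, the map $p\mapsto(D_p-k)^{-1}$ is holomorphic on $\mathcal M_{-1/2}\setminus\mathcal E^\pm$. The family $p\mapsto D_p$ is holomorphic on $\mathcal M_{-1/2}$.*

### 5.2 Laplace transformation

Let $\mathcal V_p$ be the linear span of the functions $x^\mu e^{-sx}v$ and $x^{\mu+1}e^{-sx}q$, where $\operatorname{Re}s>0$ and $q\in\mathbb C^2$. Since $\operatorname{Re}\mu>-\frac12$,

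$$
\mathcal V_p\subset H_0^1(\mathbb R_+,\mathbb C^2)+\mathbb C\,\chi x^\mu v\subset\operatorname{Dom}D_p. \tag{5.1}
$$

**Lemma 5.** *Let $k\in\mathbb C$. The space $((D-k)\mathcal V_p)^{\mathrm{perp}}$ is one-dimensional if $k\in\mathbb C_\pm$ and $p\in\mathcal E^\pm$ with the same sign. Otherwise it is zero.*

*Proof.* For $f\in\mathcal H$, the function

$$
F(s)=\int_0^\infty x^\mu e^{-sx}f(x)\,dx
$$

is holomorphic for $\operatorname{Re}s>0$ and determines $f$. We have

$$
\begin{aligned}
(D-k)\,x^\mu e^{-sx}v&=-x^\mu e^{-sx}(k+sJ)v,\\
(D-k)\,x^{\mu+1}e^{-sx}q&=x^\mu e^{-sx}\big((\mu+1)J-B-x(k+sJ)\big)q .
\end{aligned}
$$

Therefore $f$ annihilates $(D-k)\mathcal V_p$ if and only if $\Phi=(k-sJ)F$ satisfies

$$
v^{\mathrm T}\Phi=0,\qquad \Phi'=(B+\mu J)F. \tag{5.2}
$$

By analyticity it suffices to impose (5.2) for $\operatorname{Re}s>|\operatorname{Im}k|$.

The first equation says that $\Phi=hJv$ for a scalar function $h$, that is,

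$$
F=\frac{h}{s^2+k^2}\,(kJ-s)v .
$$

Since $(B+\mu J)v=2\mu Jv$ and $(B+\mu J)Jv=2\lambda Jv$, the second equation becomes

$$
h'=\frac{2\lambda k-2\mu s}{s^2+k^2}\,h=-\Big(\frac{\nu_+}{s+ik}+\frac{\nu_-}{s-ik}\Big)h .
$$

We solve it and use (2.1). The result is that $f$ annihilates $(D-k)\mathcal V_p$ if and only if, for some $C\in\mathbb C$,

$$
F(s)=C\,(s+ik)^{-\nu_+}(s-ik)^{-\nu_-}\Big(\frac{v_+\,e_-}{s+ik}-\frac{v_-\,e_+}{s-ik}\Big),\qquad \operatorname{Re}s>|\operatorname{Im}k|. \tag{5.3}
$$

It remains to decide when (5.3) with $C\ne0$ comes from some $f\in\mathcal H$.

*The case $k\in\mathbb C_+$.* If it does, then $F$ is holomorphic at $s=-ik$. Its $e_-$ coordinate shows that $v_+(s+ik)^{-\nu_+-1}$ extends holomorphically to that point. This means $v_+=0$ or $-\nu_+-1\in\mathbb N$, which is the definition of $\mathcal E^+$.

Conversely, let $p\in\mathcal E^+$. Then $\nu_+=-n$ and $\nu_-=2\mu+n$ with $n\in\mathbb N$, and $v_+=0$ if $n=0$. So (5.3) is $(s-ik)^{-2\mu-1-n}$ times a vector polynomial of degree at most $n$. It is therefore a combination, with vector coefficients, of the functions

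$$
\Gamma(2\mu+1+j)\,(s-ik)^{-2\mu-1-j}=\int_0^\infty x^\mu e^{-sx}\,x^{\mu+j}e^{ikx}\,dx,\qquad 0\le j\le n .
$$

Since $x^{\mu+j}e^{ikx}\in L^2$, it comes from an element of $\mathcal H$.

*The case $k\in\mathbb C_-$* is the same with the signs interchanged.

*The case $k\in\mathbb R$.* Put $\delta=\operatorname{Re}\mu+\frac12>0$. For every $f\in\mathcal H$ and $\tau\in\mathbb R$,

$$
\lim_{\epsilon\downarrow0}\epsilon^\delta F(\epsilon+i\tau)=0 .
$$

Indeed, this is clear for compactly supported $f$, and the Cauchy-Schwarz inequality bounds $\epsilon^\delta|F(\epsilon+i\tau)|$ by a fixed multiple of $\|f\|$.

If $C\neq0$, one coordinate of (5.3) is a nonzero multiple of $(s+ik)^{-\beta_+}(s-ik)^{-\beta_-}$ with $\beta_++\beta_-=2\mu+1$. For $k\ne0$, the limits at $\tau=\mp k$ give $\operatorname{Re}\beta_\pm<\delta$. For $k=0$, the limit at $\tau=0$ gives $\operatorname{Re}(\beta_++\beta_-)<\delta$. Both conclusions contradict $\operatorname{Re}(\beta_++\beta_-)=2\delta$. ∎

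### 5.3 Reduction to the Fredholm alternative

**Proposition 6.** *Let $k\in\mathbb C_\pm$. For $p\in\mathcal M_{-1/2}\setminus\mathcal E^\pm$, the operator $D_p-k$ has a bounded inverse, holomorphic in $p$. Moreover, $D_p^{\mathrm T}=D_p$, the space $\mathcal V_p$ is a core of $D_p$, and*

$$
\operatorname{Dom}D_p=\{f\in\operatorname{Dom}D^{\max}\mid \det[v,f]\in H_0^1\}. \tag{5.4}
$$

*Proof.* Since $\overline{D_pf}=D_{\bar p}\bar f$, we may assume $k\in\mathbb C_+$. Let $\tilde D_p$ be the restriction of $D^{\max}$ to the right-hand side of (5.4). Its domain contains $H_0^1(\mathbb R_+,\mathbb C^2)$ and $\chi x^\mu v$, hence also $\mathcal V_p$. We first invert $\tilde D_p-k$.

As $p\notin\mathcal E^+$, we can normalize $v$ by $v_+=1$. The matrix $Q=[v,e_+]$ is then holomorphic in $p$ and has determinant $1$. We compute

$$
Q^{\mathrm T}JQ=J,\qquad Q^{\mathrm T}BQ=\begin{bmatrix}0&\mu\\ \mu&-2\omega\end{bmatrix},\qquad Q^{\mathrm T}Q=\begin{bmatrix}v_-&-i\\-i&0\end{bmatrix}.
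$$

If $f=uv+we_+$, then $w=\det[v,f]$. When $w\in H_0^1$, both $Lw$ and $w/x$ belong to $L^2$. Hence, with equality of domains,

$$
Q^{\mathrm T}(k-\tilde D_p)Q=\begin{bmatrix}kv_-&L\\ L^{\mathrm T}&-2\omega X^{-1}\end{bmatrix}\quad\text{on }\ \operatorname{Dom}L^{\mathrm T}\oplus H_0^1. \tag{5.5}
$$

By Lemma 3, a pair $(u,w)\in\mathcal H$ lies in this domain and is mapped to $(g_1,g_2)$ if and only if

$$
w=R(g_1-kv_-u),\qquad u=R^{\mathrm T}(g_2+2\omega X^{-1}w).
$$

Inserting the first equation into the second gives the equivalent system

$$
w=R(g_1-kv_-u),\qquad (1+2k\omega v_-K)\,u=2\omega Kg_1+R^{\mathrm T}g_2. \tag{5.6}
$$

By Lemma 5, $\tilde D_p-k$ has dense range, so (5.6) is solvable for a dense set of pairs $(g_1,g_2)$. The map $(g_1,g_2)\mapsto2\omega Kg_1+R^{\mathrm T}g_2$ is bounded, and its range contains the dense space $\operatorname{Dom}L^{\mathrm T}$. Consequently $1+2k\omega v_-K$ has dense range. By the Fredholm alternative it is invertible.

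Thus (5.6) has exactly one solution for every $(g_1,g_2)\in\mathcal H$. All operators in (5.6) are bounded and holomorphic in $p$. Therefore $\tilde D_p-k$ has a bounded inverse, holomorphic in $p$.

In particular $\tilde D_p$ is closed, so it extends $D^{\min}$ and hence $D_p$. Since $(\tilde D_p-k)\mathcal V_p$ is dense and the inverse is bounded, $\mathcal V_p$ is a core of $\tilde D_p$. But $D_p$ is closed and its domain contains $\mathcal V_p$. Hence $D_p=\tilde D_p$.

Finally, the matrix (5.5) is symmetric with respect to $\langle\cdot|\cdot\rangle$, so $D_p-k\subset(D_p-k)^{\mathrm T}$. The first operator is surjective, so the second is injective. Hence they coincide. ∎

### 5.4 Proofs of the theorems

*Proof of Theorem 4.* By (2.3), every $p$ is covered by Proposition 6 for at least one sign.

*Part 1.* Independence of $\chi$ and closedness were noted in Subsection 5.1. Self-transposedness is part of Proposition 6. The domain (5.4) is invariant under dilations, which gives homogeneity.

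*Part 2.* Since $D_p$ is self-transposed and $\mathcal V_p$ is a core,

$$
\operatorname{Ker}(D_p-k)=((D-k)\mathcal V_p)^{\mathrm{perp}}\qquad\text{for all }k\in\mathbb C .
$$

So Lemma 5 gives the point spectrum. By Proposition 6, all other nonreal $k$ lie in the resolvent set.

For $k\in\mathbb R$ take a nonzero $\phi\in C_c^\infty(\mathbb R_+)$ and put $f_n(x)=n^{-1/2}\phi(x/n)e^{ikx}e_+$. Then $\|f_n\|$ is constant, while $\|(D_p-k)f_n\|=O(1/n)$. Hence $\mathbb R\subset\sigma(D_p)$.

*Part 3.* By conjugation we may assume $k\in\mathbb C_+$. By Lemma 1, $G_p^{\bowtie}(k;x,\cdot)$ is square integrable for each $x>0$. So for $g\in\mathcal H$ we can define pointwise

$$
Gg(x)=-\xi(x)\int_x^\infty\zeta^{\mathrm T}g\,dy-\zeta(x)\int_0^x\xi^{\mathrm T}g\,dy .
$$

Since $\det[\xi,\zeta]=1$, we have $(D-k)Gg=J(\xi\zeta^{\mathrm T}-\zeta\xi^{\mathrm T})g=g$.

Suppose that $g$ has compact support in $\mathbb R_+$. Then $Gg$ is locally $H^1$, a multiple of $\xi$ near $0$, and a multiple of $\zeta$ near $\infty$. By Lemma 1 it belongs to the middle space in (5.1). Hence $Gg=(D_p-k)^{-1}g$.

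For general $g$ let $g_n=\mathbf 1_{[1/n,n]}g$. Then $Gg_n\to Gg$ pointwise and $Gg_n\to(D_p-k)^{-1}g$ in $\mathcal H$. Therefore $G=(D_p-k)^{-1}$ on all of $\mathcal H$. In particular $G$ is bounded.

*Part 4.* The resolvent is holomorphic by Proposition 6. The open sets $\mathcal M_{-1/2}\setminus\mathcal E^\pm$ cover $\mathcal M_{-1/2}$. On them, $S_p=(D_p\mp i)^{-1}$ satisfies the definition in Subsection 1.1, since $D_pS_p=1\pm iS_p$. ∎

*Proof of Theorem 2.* The eigenvalues of $J^{-1}B$ are $\pm\mu$. So we can choose $p$ over $(\omega,\lambda)$ with $\operatorname{Re}\mu\ge0$.

Suppose that $\operatorname{Re}\mu\ge\frac12$, and put $\eta=\chi x^\mu v$. For $\epsilon>0$ we have $x^\epsilon\eta\in H_0^1(\mathbb R_+,\mathbb C^2)$ and

$$
D(x^\epsilon\eta)=x^\epsilon D\eta+\epsilon x^{\epsilon-1}J\eta .
$$

The last term has squared norm $O(\epsilon)$, so $x^\epsilon\eta\to\eta$ in the graph norm as $\epsilon\downarrow0$. Thus $D_p=D^{\min}$. Taking transposes gives $D_p=D^{\max}$.

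Now suppose that $\operatorname{Re}\mu<\frac12$. All solutions $\theta=x^{J^{-1}B}\theta(1)$ of $D\theta=0$ are square integrable near $0$, so $\chi\theta\in\operatorname{Dom}D^{\max}$. For two such solutions,

$$
\langle\chi\theta_1|D(\chi\theta_2)\rangle-\langle D(\chi\theta_1)|\chi\theta_2\rangle=\det[\theta_1,\theta_2].
$$

If $\chi\theta_1\in\operatorname{Dom}D^{\min}$, the left-hand side vanishes for all $\theta_2$, so $\theta_1=0$. Hence the two-dimensional space $\{\chi\theta\mid D\theta=0\}$ meets $\operatorname{Dom}D^{\min}$ trivially.

In particular, $\operatorname{Dom}D^{\min}$ has codimension $1$ in $\operatorname{Dom}D_p$. Taking transposes, $\operatorname{Dom}D_p$ has codimension $1$ in $\operatorname{Dom}D^{\max}$. The total codimension is $2$, which proves the claim. ∎

## A Confluent and Whittaker functions

The following facts are classical [DLMF, §§13.2, 13.3, 13.7, 13.14]. Let $\mathbf M(\alpha,c,t)={}_1F_1(\alpha;c;t)/\Gamma(c)$, which is entire in all three variables. Let $U(\alpha,c,t)$ be Tricomi's function, which is entire in $(\alpha,c)$ for $\operatorname{Re}t>0$. The Whittaker functions, normalized as in [DR], are

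$$
\begin{aligned}
\mathcal I_{\beta,m}(t)&=t^{\frac12+m}e^{-t/2}\,\mathbf M(\tfrac12+m-\beta,1+2m,t),\\
\mathcal K_{\beta,m}(t)&=t^{\frac12+m}e^{-t/2}\,U(\tfrac12+m-\beta,1+2m,t).
\end{aligned} \tag{A.1}
$$

We omit the argument $t$ below. The contiguous relations we use are

$$
\begin{aligned}
t\,\mathbf M(\alpha+1,c+1)&=\mathbf M(\alpha+1,c)-\mathbf M(\alpha,c),\\
\mathbf M(\alpha,c-1)&=\alpha\,\mathbf M(\alpha+1,c)+(c-1-\alpha)\,\mathbf M(\alpha,c),\\
t\,U(\alpha+1,c+1)&=U(\alpha,c)+(c-1-\alpha)\,U(\alpha+1,c),\\
U(\alpha,c-1)&=U(\alpha,c)-\alpha\,U(\alpha+1,c).
\end{aligned} \tag{A.2}
$$

The differentiation formulas are

$$
\begin{aligned}
(t\partial_t+\alpha)\,\mathbf M(\alpha,c)&=\alpha\,\mathbf M(\alpha+1,c),\\
(t\partial_t-t+c-1-\alpha)\,\mathbf M(\alpha+1,c)&=(c-1-\alpha)\,\mathbf M(\alpha,c),\\
(t\partial_t+\alpha)\,U(\alpha,c)&=-\alpha(c-1-\alpha)\,U(\alpha+1,c),\\
(t\partial_t-t+c-1-\alpha)\,U(\alpha+1,c)&=-U(\alpha,c).
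\end{aligned} \tag{A.3}
$$

For fixed $\alpha$ and $c$, as $t\to\infty$ along a ray from the origin in $\operatorname{Re}t>0$,

$$
t^{c-\alpha}e^{-t}\,\mathbf M(\alpha,c)\to\frac1{\Gamma(\alpha)},\qquad t^\alpha\,U(\alpha,c)\to1. \tag{A.4}
$$

## References

[BDG] L. Bruneau, J. Dereziński, V. Georgescu, *Homogeneous Schrödinger operators on half-line*, Ann. Henri Poincaré 12 (2011), 547–590; arXiv:0911.5569.

[BS] J. Brüning, R. Seeley, *An index theorem for first order regular singular operators*, Amer. J. Math. 110 (1988), 659–714.

[CKS] F. Cooper, A. Khare, U. Sukhatme, *Supersymmetry and quantum mechanics*, Phys. Rep. 251 (1995), 267–385; arXiv:hep-th/9405029.

[CP] B. Cassano, F. Pizzichillo, *Self-adjoint extensions for the Dirac operator with Coulomb-type spherically symmetric potentials*, arXiv:1710.08200.

[DG] J. Dereziński, V. Georgescu, *On the domains of Bessel operators*, arXiv:2101.01001.

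[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 13, https://dlmf.nist.gov/13.

[DR] J. Dereziński, B. Ruba, *Holomorphic family of Dirac-Coulomb Hamiltonians in arbitrary dimension*, arXiv:2107.03785. Theorem numbers refer to the arXiv text.

[EI] M. Eshghi, S. M. Ikhdair, *Exact solutions of a spatially-dependent mass Dirac equation for Coulomb field plus tensor interaction via Laplace transformation method*, arXiv:1212.1566.

[EL] M. J. Esteban, M. Loss, *Self-adjointness of Dirac operators via Hardy-Dirac inequalities*, arXiv:0706.1291.

[Ge] B. Gerhat, *Schur complement dominant operator matrices*, arXiv:2205.11653.

[Go] W. Gordon, *Die Energieniveaus des Wasserstoffatoms nach der Diracschen Quantentheorie des Elektrons*, Z. Phys. 48 (1928), 11–14.

[Ka] T. Kato, *Holomorphic families of Dirac operators*, Math. Z. 183 (1983), 399–406.

[Sch] E. Schrödinger, *Quantisierung als Eigenwertproblem (Erste Mitteilung)*, Ann. Phys. 79 (1926), 361–376.

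[Su] C. V. Sukumar, *Supersymmetry and the Dirac equation for a central Coulomb field*, J. Phys. A 18 (1985), L697–L701.
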